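\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Optimal Bounds for Lagrangian Relaxation\\ and Reoptimization Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a budgeted subset selection problem can be solved, and with how many calls, given an $r$-approximation algorithm for its Lagrangian relaxation. For one budget and $n$ elements, Kulik, Shachnai and Tamir obtained the ratio $\frac{r}{1+r}-\eps$ with about $n^2$ calls, assuming that residual problems can be approximated as well. We obtain $\frac{r}{1+r}$ without this assumption, for every subadditive objective, with $O(n)$ calls when profits are polynomially bounded. With $o(n)$ calls the best ratio is $\frac{r}{1+hr}$, where $h=1.691\ldots$ is the harmonic constant of bin packing. For $d$ budgets the best ratio is $\frac{r}{1+dr}$, and for $r<1$ it takes $\Theta(n^d)$ calls to reach it. Any larger constant ratio requires exponentially many calls, and is NP-hard for an explicit problem.

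For reoptimization with optimal transition cost, we raise the ratio from $\frac{r^2}{1+r}-\eps$ to $\frac12\bigl(1+r-\sqrt{(1-r)(1+3r)}\bigr)$, and show that this is optimal too.
\end{abstract}

\section{Introduction}

A standard way to handle a budget constraint is to move it into the objective, charging each element a price proportional to its weight (see, e.g., \cite{JV,BBGS,KST}). In this paper we study the limits of this method for problems of the form
\begin{equation}\label{eq:problem}
\Gamma:\quad \max_{S\in X} f(S)\qquad\text{subject to:}\quad w_i(S)\le L_i\quad(1\le i\le d).
\end{equation}
The only access to the domain $X$ is an approximation algorithm for the Lagrangian relaxation
\begin{equation}\label{eq:relax}
\Gamma(\pi):\quad \max_{S\in X}\ f(S)-\pi(S),
\end{equation}
where $\pi$ assigns a non-negative price to each element.

Kulik, Shachnai and Tamir \cite{KST} use the prices $\pi=\lambda w$. They search for two nearby multipliers whose solutions lie on opposite sides of the budget, and extract a feasible set from one of the two. We choose the prices so that the price of \emph{every} set pays for splitting it into parts that respect the budgets. A single solution of the relaxation then suffices, and designing an algorithm amounts to designing prices.

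\subsection{Subset Selection Problems}

Let $U$ be a universe of $n\ge2$ elements, and let $X\subseteq 2^U$ be a non-empty \emph{lower ideal}, that is, a family closed under taking subsets. The objective $f:X\to\mathbb N$ has $f(\emptyset)=0$ and is \emph{subadditive}: $f(S\cup T)\le f(S)+f(T)$ for disjoint $S,T$ with $S\cup T\in X$. It need not be monotone. We can evaluate $f$, and we know an integer $F\ge 2$ that bounds it on $X$.

Weights and prices are non-negative rationals, summed over sets. We scale each budget to $L_i=1$ and discard the elements that exceed a budget on their own. A set \emph{fits} if $w_i(S)\le1$ for all $i$, and it is \emph{feasible} if it fits and belongs to $X$. We fix an optimal solution $S^*$, write $\cO=f(S^*)$, and assume $\cO\ge1$.

Throughout, $\cA$ is an $r$-approximation algorithm for $\Gamma(\pi)$, where $r\in(0,1]$. This is an algorithm for the relaxation of \cite{KST} on all weight vectors. For linear $f$, it solves the unbudgeted problem with profits $f(e)-\pi_e$. We \emph{exclude} an element by giving it the price $\infty$. This is implemented by the price $F+1$, since the set returned by $\cA$ has non-negative value in \eqref{eq:relax}.

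The main algorithm of \cite{KST} needs more, namely an $r$-approximation for the \emph{residual problems}, in which a set $T$ with $|T|\le2$ is forced into the solution. For linear $f$ these are
\[
\Gamma_T(\pi):\quad\max\{f(S)-\pi(S):\ S\cap T=\emptyset,\ S\cup T\in X\}.
\]
We use such \emph{residual calls} only where we say so.

\subsection{Combinatorial Reoptimization}

We follow the model of \cite{STT}, in the form used in \cite[Section 5.2]{KST}. Each element has a profit $p_e\in\mathbb N$ and a transition cost $\delta_e\in\mathbb N$. The base problem $\Pi$ is to maximize $p(S)$ over $X$. Among its optimal solutions, let $OPT$ be one of least transition cost.

\begin{definition}
A set $S\in X$ is a \emph{$(1,\alpha)$-reapproximation} for the reoptimization problem $R(\Pi)$ if $\delta(S)\le\delta(OPT)$ and $p(S)\ge\alpha\cdot p(OPT)$.
\end{definition}

\subsection{Main Results}

Let $u_1=1$ and $u_{l+1}=u_l(u_l+1)$, and define
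\[
h=\sum_{l\ge1}\frac1{u_l}=1+\frac12+\frac16+\frac1{42}+\cdots\approx1.691,\qquad
\rho_D=\frac{r}{1+Dr},\qquad \kappa=1+\frac{\log F}{\log n}.
\]
Note that $\kappa=O(1)$ for polynomially bounded profits.

We show (in Theorem~\ref{thm:main}) that the ratio $\rho_d$ is attained with $O(\kappa n^d)$ calls to $\cA$, for every subadditive objective. For $d=1$, the ratio in \cite{KST} is $\rho_1-\eps$, for linear or submodular objectives, with $n^2$ residual calls up to logarithmic factors. Iterating that result gives $\rho_d-\eps$ with about $n^{2d}$ calls. If residual calls are available and $f$ is linear, we need only $O(\kappa n)$ calls, whatever the value of $d$ (Theorem~\ref{thm:residual}). Without enumeration, $O(\log F)$ calls give the ratio $\rho_{hd}$ (Theorem~\ref{thm:harmonic}). The corresponding ratio in \cite{KST}, for $d=1$, is $\rho_2-\eps$.

These bounds cannot be improved. The example in \cite{KST} limits only those algorithms which combine solutions of the relaxations with prices $\lambda w$. We prove (in Theorem~\ref{thm:ratio}) that \emph{every} algorithm with ratio $\rho_d+\eps$ makes $2^{\Omega(n)}$ queries, and that this ratio is NP-hard for an explicit problem. We further show (in Theorem~\ref{thm:calls}) that exceeding $\rho_{hd}$ by a constant takes $\Omega(n)$ queries, even with residual calls. For $r<1$, reaching $\rho_d$ without residual calls takes $\Omega(n^d)$ queries. For one budget and polynomially bounded profits, the picture is thus as follows.
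\begin{center}
\begin{tabular}{l|l}
Number of calls & Best constant ratio\\ \hline
from $O(\log n)$ up to $o(n)$ & $r/(1+hr)$\\
from $O(n)$ up to $2^{o(n)}$ & $r/(1+r)$
\end{tabular}
\end{center}
For $d\ge2$, we do not determine the best ratio when the number of ordinary calls lies between $n$ and $n^d$.

As an application, we improve the ratio of \cite{KST} for budgeted continuous real-time scheduling from $\frac14-\eps$ to $\frac13-\eps$ (Section~\ref{sec:app}).

Finally, for $r\in(0,1)$ we give a $(1,\alpha(r))$-reapproximation algorithm, where
\[
\alpha(r)=\frac{1+r-\sqrt{(1-r)(1+3r)}}{2},
\]
and we prove that $\alpha(r)$ is best possible (Theorems~\ref{thm:reopt} and~\ref{thm:reoptlb}). The ratio in \cite{KST} is $\frac{r^2}{1+r}-\eps$. It is smaller for every $r$, and it stays below $\frac12$, whereas $\alpha(r)\to1$ as $r\to1$.

\subsection{Related Work}

Besides \cite{KST}, the closest work is that of Badanidiyuru, Dobzinski and Oren \cite{BDO} on subadditive functions with exact demand queries. This is the case $r=1$, $X=2^U$. By cutting a demanded set into blocks, an idea that we also use, they obtain the ratio $\frac12$ for a cardinality constraint and $\frac1{d+1}-\eps$ for $d$ budgets. They prove that exceeding $\frac12$ by a constant takes exponentially many queries, and they leave open whether their dependence on $d$ is optimal. Corollary~\ref{cor:demand} shows that it is.

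Doron-Arad and Shachnai \cite{DS} use the technique of \cite{KST} to get the ratio $\frac12$, with no loss of $\eps$, for budgeted independent set in perfect graphs. They show that this is tight on bipartite graphs under the Small Set Expansion Hypothesis. This is a hardness result for $r=d=1$ and a natural problem. Ours covers all $r$ and $d$ and assumes only $\mathrm{P}\ne\mathrm{NP}$, but the problem is constructed for the purpose. Domains with exchange properties, such as matchings and matroids, admit approximation schemes \cite{BBGS,DSS}. Budgets given by symmetric norms are studied in \cite{AIS}.

Several of our tools come from elsewhere. The constant $h$ and the argument for Lemma~\ref{lem:h} are classical in bin packing \cite{BC,LL}. The function $H$ and Lemma~\ref{lem:pack} are variants of the weighting function and the repacking argument of Galambos and Woeginger \cite{GW}. Finding a maximum by threshold tests is studied in \cite{GGKRS}. The use of list decoding to turn a query lower bound into computational hardness is due to Dobzinski and Vondr\'ak \cite{DV}. The last step in the proof of Theorem~\ref{thm:reoptlb} is Selman's argument on P-selective sets \cite{Sel}.

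\section{Lagrangian Relaxation Technique}\label{sec:technique}

Our prices are multiples of functions of the following kind.

\begin{definition}
A function $\vp:U\to\mathbb Q_{\ge0}\cup\{\infty\}$ is a \emph{tariff} if every $S\subseteq U$ with $\vp(S)<\infty$ can be partitioned, in polynomial time, into at most $\vp(S)+1$ sets that fit.
\end{definition}

\begin{theorem}\label{thm:tariff}
Let $\vp$ be a tariff with $\vp(S^*)\le D$, and let $0\le V<\rho_D\cO$. Then a single call to $\cA$ yields a feasible set of profit greater than $V$.
\end{theorem}
\begin{proof}
Call $\cA$ with $\pi=V\vp$, excluding the elements with $\vp_e=\infty$. The returned set $S$ satisfies
\[
f(S)-V\vp(S)\ \ge\ r(\cO-DV)\ >\ V .
\]
Partition $S$ into $N\le\vp(S)+1$ sets that fit. They are feasible, since $X$ is a lower ideal. By subadditivity, their profits sum to at least $f(S)>V(\vp(S)+1)\ge VN$. Hence one of them has profit greater than $V$.
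\end{proof}

\subsection{Finding the Target Value}

We do not know $\cO$, and the tariff may depend on a guess about $S^*$. A \emph{test} takes a guess $g$ and an integer $V\ge0$. It either returns a feasible set of profit greater than $V$, or fails. The outcome need not be monotone in $V$.

\begin{lemma}\label{lem:search}
Suppose that there are $G$ guesses, and that for one of them the test succeeds for all integers $0\le V<\rho\cO$, where $\rho\le 1$. Then a feasible set of profit at least $\rho\cO$ can be found with $O\bigl(G(1+\frac{\log F}{\log 2G})\bigr)$ tests.
\end{lemma}
\begin{proof}
We keep the profit $\lo$ of the best feasible set found, and an integer $\hi\ge\rho\cO$. Initially $\lo=0$ and $\hi=F$. We stop as soon as $\lo\ge\hi$.

At the start of a round, set $\Delta=\lceil(\hi-\lo)/2G\rceil$. For each guess in turn, run the test with $V=\lo+\Delta-1$, updating $\lo$ after each success, until the test fails. A success raises $\lo$ by at least $\Delta$, so a round has at most $3G$ tests. At its end, the correct guess has failed at a value at most $\lo+\Delta-1$, so we may set $\hi=\lo+\Delta-1$. The gap $\hi-\lo$ has then shrunk by a factor greater than $2G$. Thus there are at most $1+\log_{2G}F$ rounds.
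\end{proof}

\section{Approximation Algorithms for Subset Selection Problems}

We now construct tariffs. None of the algorithms in this section needs to know $r$.

\subsection{Unit Weights}

For a cardinality constraint $|S|\le L$, the function $\vp_e=1/L$ is a tariff, since $\lceil |S|/L\rceil\le\vp(S)+1$. Also, $\vp(S^*)\le1$. Theorem~\ref{thm:tariff} and Lemma~\ref{lem:search} give the ratio $\rho_1$ with $O(\log F)$ calls.

\subsection{Arbitrary Weights}

Say that a size $x\in(0,1]$ has \emph{type} $j$ if $\frac1{j+1}<x\le\frac1j$. For such $x$ let
\[
H(x)=x+\frac1{j(j+1)},
\]
and let $H(0)=0$. For $x$ of type $j$ we have
\begin{equation}\label{eq:H}
H(x)>\frac1j\qquad\text{and}\qquad \frac{x}{j+1}\le H(x)-x<\frac xj .
\end{equation}

\begin{lemma}\label{lem:h}
If a list of sizes has sum at most $1$, then its total $H$-value is at most $h$.
\end{lemma}
\begin{proof}
We show, by induction on the length of the list, that $\sum x\le 1/u_l$ implies $\sum(H(x)-x)\le\sum_{s>l}1/u_s$. The case $l=1$ gives the lemma.

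If some size exceeds $\frac1{u_l+1}$, then it has type $u_l$ and contributes $1/u_{l+1}$. The other sizes sum to at most $\frac1{u_l}-\frac1{u_l+1}=\frac1{u_{l+1}}$, and induction applies to them. Otherwise, all types are at least $u_l+1$, and by \eqref{eq:H} the total is at most $\frac1{u_l(u_l+1)}=\frac1{u_{l+1}}$.
\end{proof}

\begin{lemma}\label{lem:pack}
Any list of sizes in $[0,1]$ can be packed, in polynomial time, into at most $1+\sum H(x)$ bins of capacity $1$.
\end{lemma}
\begin{proof}
While there are $j$ items of some type $j$, put them in a bin of their own. By \eqref{eq:H}, this bin has $H$-value above $1$. We may therefore assume that each type $j$ has at most $j-1$ items.

Pack the items by First Fit Decreasing, and suppose that $N\ge2$ bins are used. Let $z$ be the item that opens the last bin, and let $j\ge2$ be its type. Let $Q$ be the set of items handled up to and including $z$. When $z$ arrives, each earlier bin has load greater than $1-z\ge1-\frac1j$. Hence
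\[
\sum_{x\in Q}x>(N-2)\Bigl(1-\frac1j\Bigr)+1 .
\]
All types in $Q$ are at most $j$. We compare $H(x)$ with $\frac{j}{j-1}x$, using \eqref{eq:H}.
\begin{itemize}
\item For types up to $j-2$, we have $H(x)\ge\frac j{j-1}x$.
\item For type $j-1$, the shortfall is at most $\frac{x}{j(j-1)}$. These items have total size below $1$.
\item For type $j$, the shortfall is at most $\frac{2x}{j^2-1}$. These items have total size at most $\frac{j-1}j$, so their total shortfall is at most $\frac2{j(j+1)}\le\frac1j$.
\end{itemize}
It follows that
\[
\sum_{x\in Q}H(x)>(N-2)+\frac j{j-1}-\frac1{j(j-1)}-\frac1j=N-1. \qedhere
\]
\end{proof}

Set $\vp_e=H(\max_i w_i(e))$. Lemma~\ref{lem:pack}, applied to the sizes $\max_iw_i(e)$, shows that $\vp$ is a tariff. Since $\vp_e\le\sum_iH(w_i(e))$, Lemma~\ref{lem:h} gives $\vp(S^*)\le hd$. Theorem~\ref{thm:tariff} and Lemma~\ref{lem:search}, with $G=1$, now yield the following.

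\begin{theorem}\label{thm:harmonic}
For every $d$ and every subadditive $f$, the ratio $\frac r{1+hdr}$ can be achieved in polynomial time with $O(\log F)$ calls to $\cA$.
\end{theorem}

\subsection{Improving the Bounds via Enumeration}

To remove the factor $h$, we guess the heaviest element of $S^*$ in each constraint. This element is not forced into the solution. We only waive its price in that constraint.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\begin{alg}\label{alg:main} The test for a guess $(a_1,\dots,a_d)\in U^d$ and a value $V$
\begin{enumerate}
\item Let $\theta_i=1-w_i(a_i)$. Exclude $e$, and set $\vp_e=\infty$, if for some $i$ we have $e\ne a_i$ and $w_i(e)>\min\{w_i(a_i),\theta_i\}$.
\item For the other elements, let $\psi_i(a_i)=0$ and $\psi_i(e)=w_i(e)/\theta_i$ for $e\neq a_i$, where $0/0=0$. Set $\vp_e=\sum_i\psi_i(e)$.
\item Call $\cA$ with prices $V\vp$, and partition its output as in Lemma~\ref{lem:guess}. Return the best part if its profit exceeds $V$, and fail otherwise.
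\end{enumerate}
\end{alg}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:guess}
For every guess, $\vp$ is a tariff. If each $a_i$ maximizes $w_i$ over $S^*$, then $\vp(S^*)\le d$.
\end{lemma}
\begin{proof}
Consider only sets with no excluded element. Call $P$ \emph{heavy} if $\psi_i(P)>1$ for some $i$. If $P$ is not heavy, then $w_i(P\setminus\{a_i\})\le\theta_i$ for all $i$, so $P$ fits.

We claim that an inclusion-minimal heavy set $P$ fits as well. Fix $i$. Let $e=a_i$ if $a_i\in P$, and let $e$ be any element of $P$ otherwise. The set $P\setminus\{e\}$ is not heavy and does not contain $a_i$, so $w_i(P\setminus\{e\})\le\theta_i$. Since $w_i(e)\le w_i(a_i)$, we get $w_i(P)\le1$.

Given $S$, remove minimal heavy sets one at a time until the remainder is not heavy. All the parts fit, and each removed part has $\vp$-value above $1$. Thus there are at most $\vp(S)+1$ parts.

For the correct guess, $w_i(S^*\setminus\{a_i\})\le\theta_i$. Hence no element of $S^*$ is excluded, and $\psi_i(S^*)\le1$ for all $i$.
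\end{proof}

Applying Theorem~\ref{thm:tariff} and Lemma~\ref{lem:search} with $G=n^d$, we obtain our main algorithmic result.

\begin{theorem}\label{thm:main}
For every subadditive $f$, the ratio $\frac r{1+dr}$ can be achieved with $O(\kappa n^d)$ calls to $\cA$, polynomial work per call, and no residual calls.
\end{theorem}

\subsection{Using the Residual Problems}

Under the stronger hypothesis of \cite{KST}, a single guessed element serves all the constraints.

\begin{theorem}\label{thm:residual}
If $f$ is linear and the residual problems with $|T|=1$ have an $r$-approximation, then for every $d$ the ratio $\frac r{1+dr}$ can be achieved in polynomial time with $O(\kappa n)$ calls.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:search}, it suffices to give a test that succeeds when the guess $a$ is a most profitable element of $S^*$ and $V<\rho_d\cO$.

Let $\theta_i=1-w_i(a)$. Exclude $e$ if $f(e)>f(a)$, or if $w_i(e)>\theta_i$ for some $i$. Give the other elements the prices $\pi_e=V\sum_iw_i(e)/\theta_i$, where $0/0=0$. Approximate $\Gamma_{\{a\}}(\pi)$, and delete from the answer all $e$ with $f(e)\le\pi_e$. As $\pi(S^*\setminus\{a\})\le dV$, the resulting set $S$ satisfies
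\[
f(a)+f(S)-\pi(S)\ \ge\ f(a)+r(\cO-f(a)-dV)\ \ge\ r(\cO-dV)\ >\ V.
\]
If $S\cup\{a\}$ fits, return it. Otherwise, add the elements of $S$ to $\{a\}$ one by one, until we have a set $P\cup\{a\}$ that fits and a next element $x$ that cannot be added. Then $w_i(P\cup\{x\})>\theta_i$ for some $i$, and so
\[
f(P\cup\{a\})\ge f(P\cup\{x\})>\pi(P\cup\{x\})\ge V.
\]
Return $P\cup\{a\}$.
\end{proof}

\section{Tightness of the Bounds}\label{sec:lower}

In this section $f$ is linear, and $r,d,\eps$ are constants. We may assume that $r$ is rational, by increasing it slightly.

A \emph{black-box algorithm} knows $U$, $f$ and the weights. It may be randomized and computationally unbounded. It learns about $X$ only through \emph{queries}, which are calls and membership tests. It must succeed with probability at least $2/3$ for every $X$ and every valid $\cA$.

We write a call as a pair $(T,y)$. Here $T=\emptyset$ for an ordinary call, $y$ vanishes on $T$, and $y_e=\max\{f(e)-\pi_e,0\}$ elsewhere. Since $X$ is a lower ideal, the call amounts to approximating $\max\{y(S):T\subseteq S\in X\}$, or reporting that $T\notin X$. Our bounds hold even if all vectors $y\ge0$ are allowed.

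\subsection{Hiding a Solution}

The universe is divided into a constant number of \emph{classes} $U_j$. Elements of one class have the same profit and weights. Class $j$ consists of $m_j$ \emph{slots} of equal size. A \emph{transversal} of a set $J$ of classes contains one element from each slot of these classes, and nothing else. Unless we say otherwise, $J$ is the set of all classes. In a random transversal, the elements are chosen uniformly and independently.

Given a known lower ideal $X_0$ and a transversal $A$, let $X_A=X_0\cup2^A$. Fix an exact answer to every query for $X_0$. A query is \emph{harmless} for $A$ if this answer is also valid for $X_A$. The oracle for $X_A$ gives this answer to harmless queries, and an exact answer to the others.

\begin{lemma}\label{lem:sim}
Suppose that each query is harmless for a random $A$ with probability at least $1-p$. Consider an algorithm that makes at most $Q$ queries. With probability at least $1-(Q+1)p$, it has the same output on $X_A$ as on $X_0$, and this output is not in $X_A\setminus X_0$.
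\end{lemma}
\begin{proof}
Fix the random bits, run the algorithm on $X_0$, and append a membership test of the output. These queries do not depend on $A$. If all are harmless, the run on $X_A$ is identical. The claim follows from the union bound.
\end{proof}

Most of our constructions take a lower ideal $\cB$ and positive integers $c_j$ with $c_j+m_j\le|U_j|$, and set
\begin{equation}\label{eq:X0}
X_0=\{B\cup S:\ B\in\cB,\text{ and } S\subseteq U_j,\ |S|\le c_j\text{ for some }j\}.
\end{equation}
For a call $(T,y)$, let $M_j$ consist of $c_j+m_j$ elements of $U_j$ with the largest $y$-values, with ties broken by a fixed order. Let $M=T\cup\bigcup_jM_j$.

\begin{lemma}\label{lem:hide}
Let $A$ be a transversal of $J$, where
\begin{equation}\label{eq:cond}
\sum_{j\in J}\frac{m_j}{c_j}\le\frac1r .
\end{equation}
If $A\cap M\in\cB$, then the call $(T,y)$ is harmless for $A$.
\end{lemma}
\begin{proof}
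If $T\not\subseteq A$, the subsets of $A$ play no role in the call. Otherwise, let $B=A\cap M$. Then $T\subseteq B\in X_0$. Let $\opt$ be the optimum of the call over $X_0$, and let $\tau_j$ be the least $y$-value in $M_j$.

At least $c_j$ elements of $M_j$ lie outside $A$, so $\opt\ge y(B)+c_j\tau_j$. Every element of $A\setminus B$ in class $j$ has value at most $\tau_j$. Thus
\[
y(A)\le y(B)+\sum_{j\in J}m_j\tau_j\le y(B)+\frac{\opt-y(B)}r\le\frac{\opt}r. \qedhere
\]
\end{proof}

We call the construction \emph{uniform} if all $m_j$ and $c_j$ are $\Theta(m)$ for a parameter $m$, and $\cB$ consists of all sets of size at most $t=\lfloor\beta m\rfloor$, for a rational constant $\beta\in(0,1)$. In this case $|M|\le Cm$ for a constant $C\ge1$.

We use the list decoding theorem of Guruswami and Sudan \cite{GS}. Given $N$ distinct points of $\mathbb F_q^2$, one can list all polynomials of degree less than $\nu$ whose graphs contain more than $\sqrt{\nu N}$ of the points, in time polynomial in $N$ and $q$.

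\begin{lemma}\label{lem:uniform}
Consider a uniform construction and a set $J$ that satisfies \eqref{eq:cond}.
\begin{enumerate}
\item[(i)] For a large enough constant slot size, Lemma~\ref{lem:sim} applies with $p=2^{-\Omega(n)}$.
\item[(ii)] Given a CNF formula $\Phi$ on $\nu$ variables, we can choose $m=\Theta(\nu)$, and a transversal $A_\sigma$ of $J$ for each assignment $\sigma$, so that the following holds for
\[
X=X_0\cup\bigcup_{\sigma\text{ satisfies }\Phi}2^{A_\sigma}.
\]
Membership in $X$ can be decided, and every call can be $r$-approximated, in polynomial time. Any set in $X\setminus X_0$ reveals a satisfying assignment in polynomial time.
\end{enumerate}
Part (ii) also holds when two formulas are encoded at once, on disjoint sets $J,J'$ that each satisfy \eqref{eq:cond}.
\end{lemma}
\begin{proof}
(i) Take a constant slot size $q\ge6C/\beta$ for which $c_j+m_j\le|U_j|$ for all $j$. Then $n=\Theta(m)$. A fixed set $S$ lies in $A$ with probability at most $q^{-|S|}$. Therefore
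\[
\Pr\bigl[|A\cap M|>t\bigr]\le\binom{|M|}{t+1}q^{-(t+1)}\le\Bigl(\frac{3Cm}{(t+1)q}\Bigr)^{t+1}\le2^{-t},
\]
and Lemma~\ref{lem:hide} handles calls. A membership test of $S$ is harmless unless $S\subseteq A$ and $|S|>t$. This has probability at most $2^{-t}$.

(ii) Choose $m=\Theta(\nu)$ so large that $t^2\ge Cm\nu$. Then also $t\ge\nu$. Let $q=\Theta(m)$ be a prime that exceeds both $Cm$ and the number of slots. Label the slots by distinct $x\in\mathbb F_q$, and let slot $x$ be $\{x\}\times\mathbb F_q$. For $\sigma\in\{0,1\}^\nu$, let $A_\sigma$ be the graph of the polynomial $\sum_{i=1}^{\nu}\sigma_ix^{i-1}$ over the slots of $J$.

A set outside $X_0$ has more than $\nu$ elements. Interpolation therefore finds the only $\sigma$ for which it can lie in $A_\sigma$. This gives the membership test and the last claim.

For a call $(T,y)$, first compute the optimum over $X_0$. The greedy algorithm does this for each $j$, since the sets $S$ with $|S\setminus U_j|\le t$ and $|S|\le c_j+t$ form a matroid. Next, list all $\sigma$ with $|A_\sigma\cap M|>t$. This is possible because $t\ge\sqrt{\nu|M|}$. Return the best among the optimum over $X_0$ and the listed sets $A_\sigma\supseteq T$ for which $\sigma$ satisfies $\Phi$. By Lemma~\ref{lem:hide}, every unlisted $A_\sigma\supseteq T$ has value at most $1/r$ times the optimum over $X_0$.

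With two formulas, the same steps are carried out for each of them.
\end{proof}

\subsection{The Approximation Ratio}

\begin{theorem}\label{thm:ratio}
Let $r\in(0,1]$, $d\ge1$ and $\eps>0$. Every black-box algorithm with ratio $\frac r{1+dr}+\eps$ makes $2^{\Omega(n)}$ queries, even with residual calls. Moreover, this ratio is NP-hard to achieve for a subset selection problem in which membership is in $\mathrm P$, and the relaxation and its residual problems have polynomial time $r$-approximations.
\end{theorem}
\begin{proof}
We use a uniform construction with classes $U_0,\dots,U_d$ and unit profits. Elements of $U_0$ have no weight. For $i\ge1$, elements of $U_i$ have weight $1/m$ in constraint $i$, and $0$ in the others. Let $1/\beta$ be a large integer, and set
\[
c_0=m,\qquad m_0=\lfloor(1/r-d\beta)m\rfloor,\qquad c_i=m/\beta,\qquad m_i=m\quad(i\ge1).
\]
Then \eqref{eq:cond} holds. Every transversal fits and has profit at least $(d+1/r-d\beta)m-1$. A set of $X_0$ that fits has profit at most $(1+\beta)m$. For small $\beta$ and large $m$, the quotient of the second number by the first is below $\rho_d+\eps$.

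The query bound follows from Lemmas~\ref{lem:sim} and~\ref{lem:uniform}(i). In the problem of Lemma~\ref{lem:uniform}(ii), an algorithm with ratio $\rho_d+\eps$ returns profit above $(1+\beta)m$ exactly when $\Phi$ is satisfiable.
\end{proof}

\begin{corollary}\label{cor:demand}
For integer-valued subadditive functions on $2^U$ under $d$ budgets, with $d$ constant, the ratio $\frac1{d+1}$ is achievable with polynomially many demand and value queries. If the demand oracle may break ties arbitrarily, the ratio $\frac1{d+1}+\eps$ requires $2^{\Omega(n)}$ queries, even for XOS functions.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:main} with $r=1$. For the second, take the instance of Theorem~\ref{thm:ratio} with $r=1$, and the XOS function $\hat f(S)=\max\{|R|:R\subseteq S,\ R\in X_A\}$. A demand query to $\hat f$ is answered by an exact call. An exact call with $y$ equal to the indicator of $S$ gives $\hat f(S)$, together with a subset of $S$ in $X_A$ that attains it. Thus an algorithm for $\hat f$ yields a black-box algorithm with the same ratio.
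\end{proof}

\subsection{The Number of Calls}

The instances below have polynomially bounded profits, so on them $\kappa=O(1)$.

\begin{theorem}\label{thm:calls}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] For $r\in(0,1]$ and $\eps>0$, every black-box algorithm with ratio $\frac r{1+hdr}+\eps$ makes $\Omega(n)$ queries, even with residual calls.
\item[(ii)] For $r\in(0,1)$ there is $\gamma>0$ such that every black-box algorithm with ratio $\frac r{1+dr}-\gamma$ and no residual calls makes $\Omega(n^d)$ queries.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix a large integer $\ell$ and a small $\beta>0$, and let $m$ be a large multiple of $u_\ell$. Class $U_0$ has $m_0=\lfloor(1/r-\beta)m\rfloor$ slots of a large constant size. Its elements have profit $1$ and no weight, and $c_0=m$.

For each constraint $i$ and each $l\le\ell$, add a class with a single slot of $m$ elements, and with $c_j=\lceil d\ell/\beta\rceil$. Its elements have profit $m/u_l$. Their weight is $\frac1{u_l+1}+\frac1{\ell u_{\ell+1}}$ in constraint $i$, and $0$ elsewhere. Define $X_0$ by \eqref{eq:X0}, where $\cB$ consists of the subsets of $U_0$ of size at most $\beta m$. Then \eqref{eq:cond} holds, and $n=\Theta(m)$.

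Since $\sum_{l\le\ell}\frac1{u_l+1}=1-\frac1{u_{\ell+1}}$, every transversal fits. Its profit is at least
\[
\Bigl(\frac1r-\beta+d\sum_{l\le\ell}\frac1{u_l}\Bigr)m-1 .
\]
At most $u_l$ elements of a class with index $l$ fit together. Hence a set of $X_0$ that fits has profit at most $(1+\beta)m$. For suitable $\ell$ and $\beta$, and large $m$, the quotient is below $\rho_{hd}+\eps$.

For any call, $M$ has $O(1)$ elements outside $U_0$, and each lies in $A$ with probability $1/m$. As in Lemma~\ref{lem:uniform}(i), $|A\cap M\cap U_0|>\beta m$ has probability $2^{-\Omega(m)}$. By Lemma~\ref{lem:hide}, the call is harmless with probability $1-O(1/m)$. A set outside $X_0$ has an element outside $U_0$, or more than $\beta m$ elements. It therefore lies in $A$ with probability $O(1/m)$. Now apply Lemma~\ref{lem:sim}.

\medskip
(ii) Fix a large integer $k\ge2d$, let $m$ be a large multiple of $k(k+1)$, and put
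\[
\eta=\frac12\Bigl(\frac d{k+1}-\frac{d-1}k\Bigr)>0,\qquad z=\frac{(d-1)m}k\le\frac m2,\qquad m_0=\lfloor(1/r-\eta)m\rfloor-z .
\]
As $r<1$, we have $m_0\ge m$ for large $k$ and $m$. Class $U_0$ has $m_0$ slots of two elements, with profit $1$ and no weight. For each constraint $i$, add two classes with slots of size $m$, whose elements have weight only in constraint $i$:
\begin{itemize}
\item a class with $k$ slots, profit $\frac mk$ and weight $\frac1{k+1}+\zeta$;
\item a class with one slot, profit $\frac m{k+1}$ and weight $\frac1{k+2}+\zeta$.
\end{itemize}
Here $\zeta>0$ is so small that every transversal fits. Again $n=\Theta(m)$.

Let $X_0$ consist of all sets of profit at most $m$, and all subsets of a single class other than $U_0$. A set of $X_0$ that fits has profit at most $m$. A transversal has profit
\[
dm+\frac{dm}{k+1}+m_0\ \ge\ \Bigl(d+\frac1r+\eta\Bigr)m-1 .
\]
By Lemma~\ref{lem:sim}, it remains to show that each query is harmless with probability $1-O(m^{-d})$.

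A set outside $X_0$ has at least $d$ elements outside $U_0$, or more than $m-z\ge m/2$ elements in $U_0$. It thus lies in $A$ with probability $O(m^{-d})$.

Consider a call $y$, with optimum $\opt$ over $X_0$. Mark each $e\notin U_0$ with $y_e>\frac{\eta\cdot\opt}{d(k+1)}$. Since $y(U_j)\le\opt$ for $j\ne0$, only $O(1)$ elements are marked. With probability $1-O(m^{-d})$, the set $B$ of marked elements of $A$ has size at most $d-1$, and then $f(B)\le z$.

Assume this, and let $A_0=A\cap U_0$. The union of $B$ with the best $m-z$ elements of $A_0$ belongs to $X_0$. So does the set of the best $m$ elements of $A_0$. Hence
\[
\opt\ge y(B)+\frac{m-z}{m_0}\,y(A_0)\qquad\text{and}\qquad \opt\ge\frac m{m_0}\,y(A_0).
\]
Adding $\frac{m_0-m+z}m$ times the second inequality to the first gives
\[
y(B)+y(A_0)\le\frac{m_0+z}m\,\opt\le\Bigl(\frac1r-\eta\Bigr)\opt .
\]
The at most $d(k+1)$ remaining elements of $A$ contribute at most $\eta\cdot\opt$. Thus $r\,y(A)\le\opt$, and the call is harmless.
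\end{proof}

\section{Applications to Budgeted Subset Selection}\label{sec:app}

In budgeted real-time scheduling (BRS), each activity has several instances, and each instance has a profit, a cost and a time interval. We must schedule at most one instance per activity on a single machine, within a budget on the total cost. In the continuous variant (BCRS), an instance has a length and may be placed anywhere in a time window. Without the budget, the two problems admit the ratios $\frac12$ and $\frac12-\eps$, respectively \cite{BB}.

The enumeration of \cite{KST} does not apply to BCRS, because fixing an instance means fixing its start time. Theorem~\ref{thm:main} fixes nothing. Let $U$ be the set of instances, and let $X$ be the family of sets of instances that can be scheduled together. Each set that we output is contained in a set scheduled by $\cA$, so it inherits a schedule. This gives the next result.

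\begin{theorem}
For every constant number $d$ of budgets, there are polynomial time algorithms with ratio $\frac1{d+2}$ for BRS and $\frac1{d+2}-\eps$ for BCRS.
\end{theorem}

For $d=1$, the ratios in \cite{KST} are $\frac13-\eps$ and $\frac14-\eps$.

\section{Reoptimization of Subset Selection Problems}

Fix a rational $r\in(0,1)$, and let $\cA$ be an $r$-approximation algorithm for $\max_{S\in X}\,p(S)-\pi(S)$. Let $v\in(0,1)$ be the smaller root of
\begin{equation}\label{eq:v}
v^2-(1+1/r)\,v+1=0,
\end{equation}
and let $k=\lceil1/(1-v)\rceil\ge2$. Then $\alpha(r)=rv$. Since $1/v<1+1/r$, we have $\alpha(r)>\frac{r^2}{1+r}$. In this section $\cO=p(OPT)$ and $b^*=\delta(OPT)$.

The gain over \cite{KST} comes from a property of reoptimization. The solution that we compete with is optimal even without a budget, so no set returned by $\cA$ has larger profit. This limits the factor by which such a set can exceed the budget.

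\subsection{Budgeted Reoptimization}

Given an integer estimate $Z\ge1$ for $\cO$, let
\[
V=\lceil vZ\rceil-1,\qquad \xi=V/Z<v,\qquad \mu=V(1-\xi).
\]
For an integer budget $b\ge0$, the procedure $\mathrm{Try}(Z,b)$ does the following for each $T\subseteq U$ with $|T|\le k$ and $\delta(T)\le b$.
\begin{enumerate}
\item Let $\theta=b-\delta(T)$, and give the elements of $T$ price $0$. If $|T|<k$, exclude all other elements. If $|T|=k$, exclude each $e\notin T$ with $\delta_e>\min\{\theta,\min_{a\in T}\delta_a\}$, and give the rest the prices $\mu\delta_e/\theta$, where $0/0=0$.
\item Call $\cA$, and delete from its answer the elements with $p_e<\pi_e$. Let $S$ be the result, and let $R=S\setminus T$. If $p(S)>Z$, stop and report an \emph{overshoot}.
\item If $\delta(R)\le\theta$, let $Q=S$. Otherwise, sort $R$ by non-increasing $p_e/\delta_e$, with the elements of zero cost first, and let $P$ be the shortest prefix with $\delta(P)\ge\theta$. Choose $a\in T\setminus S$ if possible, and otherwise let $a$ be a least profitable element of $T$. Let $Q=P\cup((S\cap T)\setminus\{a\})$.
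\end{enumerate}
In both cases $Q\in X$ and $\delta(Q)\le b$. Indeed, in the second case $\delta(P)\le\theta+\delta_a$, by Step~1. If there is no overshoot, the procedure \emph{succeeds} if some $Q$ has $p(Q)>V$, and then it returns this $Q$. Otherwise it \emph{fails}. Note that $p(Q)>V$ implies $p(Q)\ge vZ$.

\begin{lemma}\label{lem:try}
If $Z\le\cO$ and $b\ge b^*$, then $\mathrm{Try}(Z,b)$ overshoots or succeeds.
\end{lemma}
\begin{proof}
Suppose that there is no overshoot. Let $T$ consist of the $k$ costliest elements of $OPT$, or of all its elements if there are fewer. No element of $OPT$ is excluded, and $\pi(OPT)\le\mu$. Thus
\begin{equation}\label{eq:surplus}
p(S)-\pi(S)\ \ge\ r(Z-\mu)=rZ(1-\xi+\xi^2)\ >\ \xi Z=V .
\end{equation}
The strict inequality holds because $\xi$ lies below the smaller root of \eqref{eq:v}. If $Q=S$, we are done.

Otherwise, $\theta>0$ and $x=\delta(R)/\theta>1$. We have $\pi(S)=\mu x$ and $\sigma=p(R)-\mu x\ge0$. By the choice of the prefix, $p(P)\ge p(R)/x=\mu+\sigma/x$. Removing $a$ loses at most a $1/k$ fraction of $p(S\cap T)$. Hence
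\[
p(Q)\ \ge\ \mu+\min\Bigl\{\frac1x,\,1-\frac1k\Bigr\}\bigl(\sigma+p(S\cap T)\bigr),
\]
and $\sigma+p(S\cap T)=p(S)-\pi(S)>V$.

The minimum is positive, and we claim that it is at least $\xi$. First, $1-1/k\ge v>\xi$. Second, \eqref{eq:surplus} and $p(S)\le Z$ give $\mu x<Z-V$. If $V>0$, this says that $1/x>\xi$, and if $V=0$ then $\xi=0$. Therefore $p(Q)>\mu+\xi V=V$.
\end{proof}

\subsection{Algorithm}

The procedure $\mathrm{Run}(Z)$ first calls $\mathrm{Try}(Z,\delta(U))$, and returns nothing if this fails. Otherwise, it finds by binary search a budget $b$ such that $\mathrm{Try}(Z,b)$ succeeds, and either $b=0$ or $\mathrm{Try}(Z,b-1)$ fails. It returns the set found for $b$. If any call overshoots, $\mathrm{Run}(Z)$ stops and reports an overshoot.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\begin{alg}\label{alg:reopt} Reapproximation for $R(\Pi)$
\begin{enumerate}
\item Let $Z_0$ be the profit found by $\cA$ at zero prices. If $Z_0=0$, return $\emptyset$.
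\item If $\mathrm{Run}(Z_0)$ does not overshoot, let $Z=Z_0$. Otherwise, find by binary search an integer $Z\in(Z_0,p(U)]$ such that $\mathrm{Run}(Z-1)$ overshoots and $\mathrm{Run}(Z)$ does not.
\item Return the output of $\mathrm{Run}(Z)$.
\end{enumerate}
\end{alg}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:reopt}
Algorithm~\ref{alg:reopt} is a $(1,\alpha(r))$-reapproximation algorithm for $R(\Pi)$. For fixed $r$, it runs in polynomial time and uses no residual calls.
\end{theorem}
\begin{proof}
If $Z_0=0$, then $\cO=0$ and $\emptyset$ is optimal. Otherwise, the search in Step~2 is well defined, since $\mathrm{Run}(p(U))$ cannot overshoot. We have $Z\ge Z_0\ge r\cO$. Also $Z\le\cO$, because either $Z=Z_0$, or the overshoot at $Z-1$ exhibits a set of $X$ with profit at least $Z$.

By Lemma~\ref{lem:try}, every call in $\mathrm{Run}(Z)$ with a budget at least $b^*$ succeeds. Hence $\mathrm{Run}(Z)$ returns a set, and its final budget satisfies $b\le b^*$. This set has transition cost at most $b^*$, and profit at least $vZ\ge rv\,\cO$. Each call to Try makes $O(n^k)$ calls to $\cA$, and each binary search has polynomial length.
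\end{proof}

For $r\le\frac23$ we have $k=2$. The surgery room allocation problem of \cite{KST} is the reoptimization version of real-time scheduling, so $r=\frac12$. With transition costs as above, Theorem~\ref{thm:reopt} improves its ratio from $\frac16-\eps$ to $\frac{3-\sqrt5}4>0.19$.

\subsection{Tightness of the Ratio}

\begin{theorem}\label{thm:reoptlb}
Let $r\in(0,1)$ and $\eps>0$. Every black-box $(1,\alpha(r)+\eps)$-reapproximation algorithm makes $2^{\Omega(n)}$ queries, even with residual calls. Moreover, there is a base problem with polynomial time membership tests and $r$-approximations, also for its residual problems, that has no polynomial time $(1,\alpha(r)+\eps)$-reapproximation unless $\mathrm P=\mathrm{NP}$.
\end{theorem}
\begin{proof}
The function $s\mapsto1/s-1+s$ is strictly decreasing on $(0,1)$, and it equals $1/r$ at $s=v$. So we can choose rationals $s\in(v,1)$ and $\beta\in(0,1)$ with
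\[
\frac{1+2\beta-s}{s}+s\le\frac1r\qquad\text{and}\qquad r(s+\beta)<\alpha(r)+\eps .
\]
Take a uniform construction with $sm$ an integer. It has three classes $U_0,U_1,U_2$, with unit profits and transition costs $0$, $1$ and $m+1$, respectively. Set
\[
c_0=m_1=sm,\qquad c_1=c_2=m,\qquad m_0=m+t+1-m_1,\qquad m_2=\lfloor m/r\rfloor .
\]
For large $m$, both $J=\{0,1\}$ and $J'=\{2\}$ satisfy \eqref{eq:cond}. Every set in $X_0$ has profit at most $m+t$. Call a set \emph{cheap} if its transition cost is at most $m_1$. A cheap set in $X_0$ has profit at most $m_1+t\le(s+\beta)m$. We make two observations.
\begin{enumerate}
\item[(a)] Suppose that transversals of $J$, and none of $J'$, are added to $X_0$. They have profit $m+t+1$, so they are the only optimal solutions. Their cost is $m_1$, and therefore the output must be cheap.
\item[(b)] Suppose that some transversal of $J'$ is added. Then $\cO\ge m_2$. For large $m$ we have $(\alpha(r)+\eps)m_2>(s+\beta)m$, so the output cannot be a cheap set of $X_0$.
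\end{enumerate}

For the query bound, let $\lambda$ be the probability that the output on $X_0$ is cheap, and let $Q$ bound the number of queries. We apply Lemmas~\ref{lem:sim} and~\ref{lem:uniform}(i). With a random transversal of $J$, the algorithm succeeds with probability at most $\lambda+(Q+1)2^{-\Omega(n)}$. With a random transversal of $J'$, it succeeds with probability at most $1-\lambda+(Q+1)2^{-\Omega(n)}$. Both must be at least $2/3$, so $Q=2^{\Omega(n)}$.

For the second claim, encode two formulas $\Phi$ and $\Phi'$ on $J$ and $J'$, by Lemma~\ref{lem:uniform}(ii). Run the algorithm, and select one of the formulas as follows. If the output is outside $X_0$, it reveals a satisfying assignment of one formula, and we select that formula. If the output is a cheap set of $X_0$, then $\Phi'$ is unsatisfiable by (b), and we select $\Phi$. Otherwise we select $\Phi'$; in this case, by (a), $\Phi$ cannot be the only satisfiable one.

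Thus the selected formula is satisfiable whenever one of the two is. Given any CNF formula, apply this rule to its two restrictions on one variable, keep the selected restriction, and repeat. This finds a satisfying assignment in polynomial time whenever one exists.
\end{proof}

\end{document}
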